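# Constrained basin stability as a guaranteed early warning of crises in dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long transients often precede the collapse of a basin of attraction. Constrained basin stability (CBS) registers such precursors in simulations, but has come with no guarantee that a warning appears, or how early. Here we constrain a condition number $W$ that is computed from the Jacobians along a transient. We prove that the CBS of the constraint $W\le L$ exceeds the basin stability (BS) of any system at distance $\delta$ by at most $cL\delta$, with an explicit constant $c$. No hyperbolicity is assumed, and the change of the system may depend on time. Every collapse of BS is therefore announced with a guaranteed lead, for example in the Lorenz system. At the boundary crisis of the logistic map the bound is optimal: $1/W$ gives the distance $\epsilon$ to the crisis up to a constant factor, whereas a general bound based on return times certifies only a distance $\exp(-\mathrm{const}/\sqrt\epsilon)$. Thus, CBS can be used to forecast stability at parameter values that have not been sampled.

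## I. Introduction

The basin stability (BS) of an attractor is the probability that the system returns to it after a finite perturbation [1]. BS can stay constant as a parameter varies and then collapse abruptly. Van Kan, Jegminat, Donges and Kurths [2] introduced constrained basin stability (CBS), which counts only the returns whose transients obey a given constraint. In their simulations, a ban on switching lobes made CBS decline ahead of the boundary crisis of the Lorenz system. A bound on the return time did the same in a carbon cycle model. They note that the constraint must be chosen for each application, and that their CBS signals the crisis without predicting it. Return-time measures have since been developed further [3,4] and tracked numerically along parameters [5,6]. To our knowledge, none of them yields a bound on BS at a parameter value that has not been sampled.

We give a single constraint that does, for all smooth systems with a trapping region. It limits how far a transient has to move in order to remain an orbit when the equations change. Shadowing theory answers this question for one orbit at a time [7,8]. To control BS, we must also show that the displaced transients are distinct and keep their probability, although their dependence on the initial condition is exponentially sensitive. This is the main step of our argument.

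In Sec. II we define the constraint and prove the forecast inequality. In Sec. III we apply it to collapses of BS and to the Lorenz system, prove that it is optimal for the logistic map, and compare it with return-time constraints. Sec. IV treats related concepts and limitations. All results are analytical.

## II. Methods

Let $F:\mathbb R^d\to\mathbb R^d$ be a $C^3$ map, for instance the time-$\Delta t$ map of a flow, and write $x_k=F^k(x)$. The perturbed initial state $x$ has probability density $\rho$, and $\rho\{\cdot\}$ denotes the corresponding probability. Vectors carry the Euclidean norm and linear maps the operator norm. We make three assumptions, with constants $M\ge1$, $0<\gamma\le1$ and $R\ge0$.

1. $\|D^2F\|\le M$ and $\|D^3F\|\le M$ everywhere.
2. There is a closed trapping region $U$ with $F(U_{3\gamma})\subset U$, where $U_t=\{x:\operatorname{dist}(x,U)\le t\}$.
3. The supremum $\rho_t^+(x)$ and infimum $\rho_t^-(x)$ of $\rho$ over the ball of radius $t$ about $x$ satisfy $\int(\rho_t^+-\rho_t^-)\,dx\le Rt$ for $0<t\le1$.

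The last assumption holds, for example, for uniform densities on boxes and for Gaussian densities.

A *$\delta$-modification* $G$ of $F$, with $0<\delta\le\gamma$, is a system
$$y_{k+1}=F(y_k)+\delta g_k(y_k),$$
where the $g_k$ are $C^2$ and $|g_k|,\|Dg_k\|,\|D^2g_k\|\le1$. It maps $U_{3\gamma}$ into $U_\gamma$. We write $\mathrm{BS}(G)$ for the probability that its orbit enters $U_{3\gamma}$, and define $\mathrm{BS}(F)$ likewise. For an autonomous system in which one attractor inside the trap attracts all of it, this is the usual BS.

To define the constraint, take an orbit segment $\mathbf x=(x_0,\dots,x_n)$ of $F$ and linearize the orbit equations:
$$(Av)_k=v_{k+1}-DF(x_k)v_k,\qquad 0\le k<n .$$
The matrix $A$ has full row rank, so it has the right inverse
$$Q=A^T(AA^T)^{-1}.$$
Applied to a small forcing, $Q$ returns the least-squares displacement of the orbit that absorbs it. Let $q_{kj}$ be the norm of the $d\times d$ block $Q_{kj}$, with $q_{kn}=0$, and put
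$$\kappa_k=1+\sum_{j=0}^n(q_{kj}+q_{jk}),\qquad W_n(x)=\Big(\sum_{k=0}^n\kappa_k^4\Big)^{1/2},\tag{1}$$
with $W_0=1$. Let $\tau(x)$ be the first time at which the orbit lies in $U$. The *condition number of the transient* is
$$W(x)=\max\{W_{\tau-1}(x),\,W_\tau(x)\}.$$
We set $W=1$ if $\tau=0$, and $W=\infty$ if the orbit never enters $U$. The constraint and its CBS are
$$C_L=\{x:W(x)\le L\},\qquad \mathrm{BS}^{C_L}(F)=\int_{C_L}\rho\,dx.\tag{2}$$
In the classification of [2], this is an integrated constraint.

Three properties are immediate. First, $\mathrm{BS}^{C_L}$ increases to $\mathrm{BS}$ as $L\to\infty$. Second, $W\ge\sqrt{\tau+1}$, so membership in $C_L$ is decided within $L^2$ steps. Third, if all $\kappa_k\le K$, then $W\le K^2\sqrt{\tau+1}$, however strongly nearby orbits diverge.

**Theorem 1.** *For every $L\ge1$ and every $\delta$-modification $G$ of $F$,*
$$\mathrm{BS}(G)\ \ge\ \mathrm{BS}^{C_L}(F)-cL\delta,\qquad c=\frac{32\,(1+R)\,M\sqrt d}{\gamma}.\tag{3}$$

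The proof rests on the following lemma. We fix the sequence $g_k$ and call $F+sg_k$ the $s$-system, where $s$ may have either sign.

**Lemma.** *Fix $n\ge0$. On the open set $\{x:6M|s|W_n(x)<1\}$ there is a $C^1$ map $T_s$ with these properties.*

*(a) The orbit $y_k$ of the $s$-system from $y_0=T_s(x)$ satisfies $|y_k-x_k|\le2|s|\kappa_k$ for $0\le k\le n$.*

*(b) $T_s$ is injective.*

*(c) $J_s=\det DT_s$ is positive, and there is a number $S(x)$, independent of $s$, such that*
$$|\log J_s(x)-sS(x)|\le25\,dM^2W_n(x)^2s^2.\tag{4}$$

*Proof.* For $n=0$ take the identity. Let $n\ge1$, and put $K=\max_k\kappa_k$ and $|v|_\infty=\max_k|v_k|$. Then $K^2\le W_n$, so $MK^2|s|<1/6$. All row and column sums of $(q_{kj})$ are at most $K$. Hence $Q$ and $Q^T$ have norm at most $K$ with respect to $|\cdot|_\infty$ and, by the Schur test, with respect to the Euclidean norm.

*Existence.* We look for $\mathbf y=\mathbf x+v$ with $v=Q\lambda$. Since $AQ=I$, the sequence $\mathbf y$ is an orbit of the $s$-system exactly when
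$$\lambda_k=F(x_k+v_k)-F(x_k)-DF(x_k)v_k+sg_k(x_k+v_k),\qquad 0\le k<n.\tag{5}$$
On the ball $|\lambda|_\infty\le2|s|$ we have $|v_k|\le2|s|\kappa_k$. The right side of (5) is therefore bounded by $2MK^2s^2+|s|\le4|s|/3$. Its derivative with respect to $\lambda$ is the matrix $\mathcal D$ with blocks $D_kQ_{kj}$, $0\le k,j<n$, where
$$D_k=DF(y_k)-DF(x_k)+sDg_k(y_k),\qquad\|D_k\|\le3M|s|\kappa_k.\tag{6}$$
Thus $\mathcal D$ has norm at most $3MK^2|s|\le1/2$ in both norms. By the contraction principle, (5) has a unique solution in the ball. It is $C^1$ in $x$ by the implicit function theorem. Setting $T_s(x)=y_0$ gives (a).

For later use we write
$$v=A^T\mu,\qquad\mu=(AA^T)^{-1}\lambda=Q^Tv,\qquad|\mu|_\infty\le2K^2|s|\le\frac1{3M}.\tag{7}$$

*Injectivity.* Suppose $T_s(x)=T_s(\tilde x)$. Then the two modified orbits coincide, so $u=\tilde{\mathbf x}-\mathbf x$ equals $A^T\mu-\tilde A^T\tilde\mu$. Both $\mathbf x$ and $\tilde{\mathbf x}$ are orbits of $F$. Taylor's formula therefore bounds $|(Au)_k|$ and $|(\tilde Au)_k|$ by $M|u_k|^2/2$. With (7),
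$$|u|^2=\mu\cdot Au-\tilde\mu\cdot\tilde Au\le\tfrac13|u|^2 .$$
Hence $u=0$, which is (b).

*The Jacobian.* Let $B$ be the analogue of $A$ for the $s$-system along $\mathbf y$, so that $BQ=I-\mathcal D$. Put $E=\partial\mathbf x/\partial x_0$ and $\hat E=\partial\mathbf y/\partial y_0$. Both have the identity as their top block, and $AE=0$, $B\hat E=0$. The orthogonal projection onto $\ker A$ is $P=I-QA$. It has rank $d$, with $PE=E$ and $PQ=0$.

Differentiating $\mathbf y=\mathbf x+A^T\mu$ with respect to $x_0$ gives
$$\hat E\,DT_s=(I+H)E+A^T\,\partial\mu/\partial x_0.\tag{8}$$
Here $H$ is block diagonal, with blocks $-\mu_k\cdot D^2F(x_k)$ for $k<n$ and a last block $0$.

We evaluate the determinant of the square matrix $[\hat E\,DT_s\mid Q]$ in two ways. Let $\pi$ select the block with index $0$. The matrix $\binom{\pi}{B}$ is block triangular with determinant one. Multiplying by it from the left shows that
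$$\det[\hat E\,DT_s\mid Q]=J_s\det(I-\mathcal D).$$
The same argument with $A$ gives $\det[E\mid Q]=1$. On the other hand, the columns of $Q$ span the range of $A^T$, which is $(\ker A)^\perp$. By (8), column operations turn $[\hat E\,DT_s\mid Q]$ into
$$[P(I+H)E\mid Q]=(I+PHP)\,[E\mid Q].$$
Therefore
$$J_s=\frac{\det(I+PHP)}{\det(I-\mathcal D)}.\tag{9}$$

*Expansion in $s$.* For a real matrix $X$ with $\|X\|\le1/2$, the determinant of $I+X$ is positive and
$$|\log\det(I+X)-\operatorname{tr}X|\le\|X\|_{\rm HS}^2 .$$
This follows by applying $|\log(1+z)-z|\le|z|^2$ to the eigenvalues, whose squared moduli sum to at most the squared Hilbert–Schmidt norm $\|X\|_{\rm HS}^2$. We have $\|H\|\le2MK^2|s|\le1/3$ by (7). Together with (6), this gives
$$\|PHP\|_{\rm HS}^2\le4dM^2K^4s^2,\qquad\|\mathcal D\|_{\rm HS}^2\le d\sum_{k,j}\|D_k\|^2q_{kj}^2\le9dM^2W_n^2s^2.\tag{10}$$

It remains to linearize the two traces. Put $v'=Q\,(g_j(x_j))_j$ and $\mu'=Q^Tv'$. Neither depends on $s$. By (5), $|\lambda_j-sg_j(x_j)|\le4Ms^2\kappa_j^2$. Hence
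$$|v_k-sv_k'|\le4Ms^2\sum_jq_{kj}\kappa_j^2,\qquad|\mu-s\mu'|_\infty\le4MK^4s^2 .$$
Let $H'$ be $H$ with $\mu'$ in place of $\mu$. Then
$$|\operatorname{tr}P(H-sH')P|\le4dM^2K^4s^2.\tag{11}$$
Let $D_k'=D^2F(x_k)v_k'+Dg_k(x_k)$. Taylor's formula gives
$$\|D_k-sD_k'\|\le\tfrac M2|v_k|^2+M|v_k-sv_k'|+|s||v_k|\le4M^2s^2\Big(\kappa_k^2+\sum_jq_{kj}\kappa_j^2\Big).$$
The inequality $\kappa_k\kappa_j^2\le(\kappa_k^3+2\kappa_j^3)/3$ and (1) imply $\sum_{k,j}q_{kj}\kappa_k\kappa_j^2\le W_n^2$. Since $q_{kk}\le\kappa_k$, we obtain
$$\Big|\sum_{k<n}\operatorname{tr}(D_k-sD_k')Q_{kk}\Big|\le8dM^2W_n^2s^2.\tag{12}$$
Set $S=\operatorname{tr}PH'P+\sum_{k<n}\operatorname{tr}D_k'Q_{kk}$. Inserting (10)–(12) into (9) and using $K^4\le W_n^2$ gives (4). ∎

We never estimate the first-order term $S$. Instead we remove it by also modifying the system in the opposite direction. This two-sided device is borrowed from Pfister's proof of the Mermin–Wagner theorem [9].

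*Proof of Theorem 1.* Put $a=\gamma/(8M\sqrt d\,L)$. If $\delta>a$, then $cL\delta>1$ and there is nothing to prove. So let $\delta\le a$. Wherever $W_n\le L$, the Lemma applies to $s=\delta$ and to $s=-a$. In these two cases the orbits move by at most $t=2\delta\sqrt L\le\gamma/4$ and at most $\gamma/4$, respectively.

*Step 1: a pointwise inequality.* By (4),
$$\log J_\delta+\frac\delta a\log J_{-a}\ge-25dM^2L^2(\delta^2+\delta a)\ge-\frac\delta a .$$
Using $z\ge1+\log z$ twice, we get
$$J_\delta\ge1-\frac\delta a\,(1+\log J_{-a})\ge1-\frac\delta a\,J_{-a}.\tag{13}$$

*Step 2: sorting by arrival time.* Let $\psi(y)=\min\{1,(2-\operatorname{dist}(y,U)/\gamma)_+\}$, which has Lipschitz constant $1/\gamma$. Along an orbit of $G$ define
$$w_n^G(y_0)=\psi(y_n)-\psi(y_{n-1}),\qquad\psi(y_{-1}):=0,$$
and define $w_n^F$ in the same way. If $\psi(y_k)>0$, then $\psi(y_{k+1})=1$. Hence the weights are non-negative, and their sum is the indicator function of the basin.

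For $F$ we have $x_k\notin U_{3\gamma}$ when $k\le\tau-2$. So $w_n^F(x)>0$ only for $n\in\{\tau-1,\tau\}$. On the set $\Omega_n=\{x\in C_L:w_n^F(x)>0\}$ we therefore have $W_n\le L$, and we use there the maps $T_s$ of length $n$.

Put $u_n=\rho_t^-\,(w_n^F-2t/\gamma)_+$, so that $0\le u_n\le\rho$. By (a), (b), a change of variables and (13),
$$\mathrm{BS}(G)=\sum_n\int\rho\,w_n^G\ \ge\ \sum_n\int_{\Omega_n}u_nJ_\delta\ \ge\ \sum_n\int_{\Omega_n}u_n-\frac\delta a\sum_n\int_{\Omega_n}\rho\,J_{-a}.\tag{14}$$
Each $x\in C_L$ has at most two nonzero weights, and they sum to one. By assumption 3,
$$\sum_n\int_{\Omega_n}u_n\ge\mathrm{BS}^{C_L}(F)-(R+4/\gamma)\,t.\tag{15}$$

*Step 3: the opposite modification.* Let $x\in\Omega_n$, and let $z_k$ be the orbit of the $(-a)$-system from $T_{-a}(x)$. For $k\le n-2$ we have $x_k\notin U_{3\gamma}$, so $z_k\notin U_{2\gamma}$. Also $x_n\in U_{2\gamma}$, so $z_n\in U_{3\gamma}$ and $z_{n+1}\in U_\gamma$. The orbit $z_k$ thus first enters $U_{2\gamma}$ at time $n-1$, $n$ or $n+1$.

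Consequently, no point lies in more than three of the images $T_{-a}(\Omega_n)$. Since $\rho(x)\le\rho_1^+(T_{-a}x)$,
$$\sum_n\int_{\Omega_n}\rho\,J_{-a}\le3\int\rho_1^+\le3(1+R).\tag{16}$$
By (14)–(16), the total loss is at most
$$8(1+R)L\delta/\gamma+24(1+R)M\sqrt d\,L\delta/\gamma\le cL\delta .\qquad∎$$

In practice, one draws $N$ independent initial conditions from $\rho$, follows each transient, and evaluates (1). Since $AA^T$ is block tridiagonal, this takes $O(d^3\tau^2)$ operations per transient. Let $\widehat{\mathrm{BS}}{}^{C_L}$ be the fraction of samples with $W\le L$. By the Dvoretzky–Kiefer–Wolfowitz–Massart inequality [10], an empirical distribution function deviates from the true one by more than $\eta$ with probability at most $2e^{-2N\eta^2}$. So, with probability at least $1-\alpha$,
$$\mathrm{BS}(G)\ge\sup_{L\ge1}\big[\widehat{\mathrm{BS}}{}^{C_L}-cL\delta\big]-\sqrt{\frac{\log(2/\alpha)}{2N}}\tag{17}$$
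holds for all $\delta$ and all $\delta$-modifications at once. Only the present system is sampled.

## III. Application

We first show that Theorem 1 gives a warning of every collapse of BS. We then show, at one boundary crisis, that the forecast has the right order of magnitude and that return times cannot replace $W$.

### A. Anticipating a collapse of basin stability

Let $F_r$ be a family of maps on a parameter interval that satisfies assumptions 1–3 with common $U$, $M$, $\gamma$ and $R$. Suppose that $F_r-F_{r'}$ and its first two derivatives are bounded by $\Lambda|r-r'|$.

**Corollary.** *For all $r$, $r_c$ in the interval and all $L\ge1$,*
$$\mathrm{BS}^{C_L}(r)\le\mathrm{BS}(r_c)+c\Lambda L\,|r-r_c|.\tag{18}$$
*Moreover,*
$$\lim_{L\to\infty}\ \limsup_{r\uparrow r_c}\big[\mathrm{BS}(r)-\mathrm{BS}^{C_L}(r)\big]=\limsup_{r\uparrow r_c}\mathrm{BS}(r)-\mathrm{BS}(r_c).\tag{19}$$

*Proof.* Inequality (18) is Theorem 1 when $\Lambda|r-r_c|\le\gamma$, and it is trivial otherwise. It gives "$\ge$" in (19).

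Conversely, let $x$ have return time $\tau<\infty$ at $r_c$. For nearby $r$, its return time is at most $\tau+1$, and each $W_n(x)$ is continuous in $r$. Hence $\ell(x)=\limsup_{r\to r_c}W(x;r)$ is finite. Fatou's lemma gives
$$\liminf_{r\to r_c}\mathrm{BS}^{C_L}(r)\ge\rho\{x:\tau(x;r_c)<\infty,\ \ell(x)<L\}.$$
The right side tends to $\mathrm{BS}(r_c)$ as $L\to\infty$. ∎

Suppose that BS collapses at $r_c$. By (18), CBS exceeds the collapsed value by at most $\Delta$ on the whole interval $|r-r_c|\le\Delta/(c\Lambda L)$. So no collapse is missed, and the lead is inversely proportional to the threshold. By (19), the gap between BS and CBS that persists for all thresholds equals the size of the coming drop. It vanishes if BS is continuous at $r_c$.

Consider the Lorenz system [11] studied in [2],
$$\dot x=\sigma(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=xy-bz,$$
with $\sigma=10$, $b=8/3$, and $\rho$ uniform on a box. The convective fixed point $\mathbf x_\star^+(r)$ is linearly stable for $1<r<470/19$. Fix any $r_c$ in this range, such as the crisis value $r_2\approx24.06$.

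The function $x^2+y^2+(z-\sigma-r)^2$ decreases along orbits outside a bounded set. All orbits from the box and from a neighborhood of the fixed point therefore stay in one ball, uniformly for $r$ near $r_c$. Cutting off the vector field outside that ball changes none of these orbits, and it provides the constants $M$ and $\Lambda$ for the time-$\Delta t$ map $F_r$.

Write $\mathbf x_\star=\mathbf x_\star^+(r_c)$, and choose $\Delta t$ so that $\|DF_{r_c}(\mathbf x_\star)\|\le1/10$. For small $\gamma$ and all $r$ close enough to $r_c$, we then have $\|DF_r\|\le1/8$ within distance $4\gamma$ of $\mathbf x_\star$, and $|F_r(\mathbf x_\star)-\mathbf x_\star|\le\gamma/2$. The ball $U$ of radius $\gamma$ about $\mathbf x_\star$ thus satisfies assumption 2, and $F_r$ contracts it to $\mathbf x_\star^+(r)$.

Hence (18) and (19) hold for the Lorenz equations near $r_c$, with no hypothesis on the chaotic saddle. The jump of BS at $r_2$ is a numerical finding of [2], which we do not prove. Whatever its size, CBS must announce it with the lead given above.

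### B. The boundary crisis of the logistic map

A guarantee is useful only if $W$ is not needlessly large. We test this on the logistic map with parameter $2\beta$, written as
$$F(x)=\beta x^2+1-\beta,\qquad\beta=2+\epsilon .$$
Let $\rho$ be uniform on $[-1,1]$, and let $U=\{|x|\ge3\}$ be a trap for the attractor at infinity. For $0\le\epsilon\le1$, the assumptions hold with $M=6$, $\gamma=1/3$ and $R=2$. At $\epsilon=0$ the interval $[-1,1]$ is invariant, so $\mathrm{BS}=0$. For $\epsilon>0$, orbits leave it through the hole $I_\epsilon=\{\beta x^2<\epsilon\}$.

**Theorem 2.** *For $0<\epsilon\le1$ we have $\mathrm{BS}=1$. For every $\eta>0$ there is a constant $C_\eta$, independent of $\epsilon$, such that*
$$\rho\big\{C_\eta^{-1}\le\epsilon W\le C_\eta\big\}\ge1-\eta.\tag{20}$$

*Proof.* Below, $C$ denotes constants independent of $\epsilon$.

*Lower bound.* Add $-\epsilon(x^2-1)\chi(x)$ to $F$, where $\chi$ is a fixed smooth cutoff equal to one on $[-1,1]$. This modification has size $C\epsilon$ and makes $[-1,1]$ invariant. Theorem 1 gives $\rho\{W\le L\}\le CL\epsilon$. (The bound is trivial if the size exceeds $\gamma$.)

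*Occupation density.* Let $h(x)=|1-x^2|^{-1/2}$. The identity $F(x)^2-1=\beta(x^2-1)(\beta x^2-\epsilon)$ gives
$$|F'(x)|\,\frac{h(F(x))}{h(x)}=2\,\Big|1-\frac{\epsilon}{\beta x^2}\Big|^{-1/2}.\tag{21}$$
Outside the hole, the right side is at least $2$.

Let $m$ be the sum over $k\ge0$ of the densities of $x_k$ on $(-1,1)$. Then $m=\frac12\sum|\phi'|$, where $\phi$ runs over the inverse branches of all iterates of $F$ on $(-1,1)$. Since $F$ has negative Schwarzian derivative, each $|\phi'|^{-1/2}$ is concave (compare [12]). A positive concave function on $(-1,1)$ varies by a factor of at most $20$ on $[-0.9,0.9]$, so $m$ varies there by a factor of at most $400$. An orbit visits the hole at most once, so $\int_{I_\epsilon}m\le1$. Hence $m\le C\epsilon^{-1/2}$ on $[-0.9,0.9]$.

Let $p_k$ be the partial sum of $m$ up to time $k$, divided by $h$. Let $\pm y$, with $y>0$, be the preimages of $z\in(-1,1)$. By (21),
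$$p_{k+1}(z)\le\tfrac12+\tfrac12\,[\,p_k(y)+p_k(-y)\,].$$
If $z\le0$, then $y<0.9$. So all $p_k$ are bounded on $(-1,0]$ by some $\bar p=C\epsilon^{-1/2}$. Induction on $k$ now gives $p_k\le\bar p+1$ on $(-1,1)$. Thus
$$m\le C\epsilon^{-1/2}h\quad\text{on }(-1,1).\tag{22}$$
In particular $m$ is integrable, so almost every orbit escapes and $\mathrm{BS}=1$.

*Typical transients.* Fix $0<\theta<1/2$. Discard the orbits that visit $\{0\le1-x^2<\theta\epsilon\}$, and those whose point in the hole has $\beta x^2/\epsilon\notin[\theta,1-\theta]$. By (22), they have probability at most $C\sqrt\theta$. From now on, constants may depend on $\theta$.

On the remaining orbits, the factor (21) at the hole is at least $2\sqrt\theta$. Writing $h_k=h(x_k)$, we get
$$|(F^{l-k})'(x_k)|\ge\sqrt\theta\;2^{\,l-k}\,h_k/h_l\qquad(k\le l).\tag{23}$$
Let $n\in\{\tau-1,\tau\}$. For $k\le\tau$ we have $|x_k|\le25$, so $h_k\ge1/25$. Also $h_n\le2$, because $F(x_{\tau-1})\ge3$ implies $x_{\tau-1}^2-1\ge2/3$.

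*The matrix $Q$.* A right inverse of $A$ is given by $Z_{kj}=-1/(F^{j+1-k})'(x_k)$ for $k\le j$, and $Z_{kj}=0$ otherwise. Let $\xi$ be a unit vector spanning $\ker A$. Then $Q=QAZ=(I-\xi\xi^T)Z$. By (23),
$$|Z_{kj}|\le C\,2^{-|j-k|}h_{j+1},\qquad|\xi_k|=\frac{|\xi_n|}{|(F^{n-k})'(x_k)|}\le C\,2^{-(n-k)}.$$
It follows that $|(\xi\xi^TZ)_{kj}|\le C\,2^{-(n-k)-(n-j)}h_{j+1}$, and hence
$$q_{kj}\le C\,2^{-|k-j|}h_{j+1}.$$
Young's convolution inequality and $h_k\ge1/25$ now give
$$W^2\le C\sum_{k=0}^{\tau}h_k^4.\tag{24}$$

By (22), the points in $(-1,1)$ contribute to this sum an expected value of at most
$$C\epsilon^{-1/2}\int_{1-x^2\ge\theta\epsilon}h^5\,dx\le C\epsilon^{-2}.$$
The first point outside $[-1,1]$ has $x^2-1\ge\theta\epsilon$. Each further step multiplies $x^2-1$ by at least $4$. So the points outside also contribute at most $C\epsilon^{-2}$. Choosing $\theta$ small and applying Markov's inequality to (24) proves the upper bound in (20). ∎

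Thus, the threshold $L_{1/2}$ at which CBS reaches one half satisfies
$$C^{-1}\epsilon\le1/L_{1/2}\le C\epsilon .$$
One CBS curve, measured at one parameter value, gives the distance to the crisis up to a constant factor, while BS is identically one.

Theorem 2 also shows that the factor $L$ in (3) cannot be replaced by any function that is $o(L)$. Otherwise, take $L=C_{1/2}/\epsilon$ and the modification used in the proof. The inequality would read $0\ge\frac12-o(1)$ as $\epsilon\to0$.

### C. Return-time constraints

The constraint $\tau\le T$ is used in [2–5]. Suppose that an inequality
$$\mathrm{BS}(G)\ge\rho\{\tau\le T\}-\omega(T)\,\delta\tag{25}$$
held for all systems satisfying assumptions 1–3 with $d=1$, $\gamma=1/3$, $R=2$ and a fixed, sufficiently large $M$. Then $\omega$ would have to grow exponentially.

To see this, keep $\rho$ and $U$ as in Sec. III B. Let $F_0$ be a smooth map equal to $3/2$ on $[-1,1]$ and to $4|x|-9/2$ for $|x|\ge5/4$. Put $F_r=F_0+r\chi$, where $\chi$ is smooth, equals one on $[-1,1]$, and vanishes for $|x|\ge5/4$.

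At $r=0$, all initial conditions land on the repelling fixed point $3/2$, so $\mathrm{BS}=0$. At $r=\frac32\,4^{1-T}$ with $T\ge2$, all of them reach $U$ at time $T$. Hence (25) forces $\omega(T)\ge\mathrm{const}\cdot4^T$.

For the logistic map, (21) shows by induction that the density of each $x_k$ on $(-1,1)$ is at most $h/2$. Therefore $\rho\{\tau\le T\}\le CT\sqrt\epsilon$. To certify $\mathrm{BS}\ge1/4$ by (25), one needs $T\ge\mathrm{const}/\sqrt\epsilon$. The certificate then covers only
$$\delta\le C\exp(-\mathrm{const}/\sqrt\epsilon).$$
Theorems 1 and 2 certify the same statement for $\delta\le\mathrm{const}\cdot\epsilon$, which is the true order.

## IV. Discussion

We have shown that constraining the condition number of a transient turns CBS into a forecast of BS. This strengthens the early warning found in [2] in three ways. (i) One constraint serves for all smooth systems with a trap, whatever mechanism destroys the basin. (ii) The warning has a proven lead, and the bound covers unknown and time-dependent changes of the equations. (iii) At the boundary crisis of the logistic map it predicts the distance to the crisis up to a constant factor.

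The closest mathematical precedent is finite-time shadowing [7,8], where the norm of a right inverse of $A$ bounds the distance to a true orbit. Part (a) of the Lemma is a result of that kind. The choice of the least-squares displacement is familiar from sensitivity analysis [13], and part (b) is a version of the standard injectivity argument for normal tubes [14]. Existence of shadowing orbits says nothing about their probability, and they can be statistically atypical [15]. Our contribution is the Jacobian estimate (4), with a remainder controlled by one quantity per transient, and the inequality (3) that follows from it.

Divergence formulas for linear response [16] also account for the change of measure along shadowing directions. They give derivatives of averages on uniformly hyperbolic attractors, whereas (3) concerns finite changes and needs no hyperbolicity. Continuity of basin boundaries is known for certain classes of vector fields [17], and concerns their geometry rather than a forecast from sampled transients. Scaling laws for transient lifetimes [18,19] can be fitted to estimate a crisis value, but their exponents depend on the system. The independence-time bound of [4] concerns repeated kicks to a fixed system.

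There are limitations. The forecast is one-sided in general, since a large $W$ at a single parameter value need not mean that a collapse is near. We proved a matching upper bound on $W$ only for the logistic map. For autonomous flows, including the Lorenz system, the neutral direction along the orbit can inflate $\kappa_k$, so the certified distance may be conservative. Allowing reparametrization of time in the Lemma is a natural next step. The constant $c$ requires bounds on derivatives, and (17) assumes that transients are computed exactly. Finally, assumption 3 excludes perturbations concentrated on a curve, such as those of the carbon cycle example in [2].

Within these limits, a sample of transients of the present system gives a rigorous lower bound on the basin stability of every nearby system.

## References

1. P. J. Menck, J. Heitzig, N. Marwan and J. Kurths, Nat. Phys. **9**, 89 (2013).
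2. A. van Kan, J. Jegminat, J. F. Donges and J. Kurths, *Constrained basin stability for studying transient phenomena in dynamical systems*, arXiv:1601.02162.
3. N. L. P. Lundström, *How to find simple nonlocal stability and resilience measures*, arXiv:1706.05689.
4. P. Schultz, F. Hellmann, K. N. Webster and J. Kurths, *Bounding the first exit from the basin: independence times and finite-time basin stability*, arXiv:1711.03857.
5. A. Morr, C. Kuehn and G. Datseris, *Computing resilience measures in dynamical systems*, arXiv:2509.19609.
6. G. Datseris, A. Morr, M. Fadera and J. Kurths, *Global continuation as a complement to traditional continuation and bifurcation analysis*, arXiv:2607.09332.
7. S.-N. Chow and K. J. Palmer, J. Complexity **8**, 398 (1992).
8. B. A. Coomes, H. Koçak and K. J. Palmer, Numer. Math. **69**, 401 (1995).
9. C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).
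10. P. Massart, Ann. Probab. **18**, 1269 (1990).
11. E. N. Lorenz, J. Atmos. Sci. **20**, 130 (1963).
12. M. Misiurewicz, Publ. Math. IHÉS **53**, 17 (1981).
13. Q. Wang, R. Hu and P. Blonigan, J. Comput. Phys. **267**, 210 (2014).
14. H. Federer, Trans. Amer. Math. Soc. **93**, 418 (1959).
15. N. Chandramoorthy and Q. Wang, *On the probability of finding a nonphysical solution through shadowing*, arXiv:2010.13768.
16. A. Ni and Y. Tong, *Recursive divergence formulas for perturbing unstable transfer operators and physical measures*, arXiv:2108.13863.
17. M. W. Fisher and I. A. Hiskens, *Hausdorff continuity of region of attraction boundary under parameter variation with application to disturbance recovery*, arXiv:2010.03312.
18. J. A. Yorke and E. D. Yorke, J. Stat. Phys. **21**, 263 (1979).
19. C. Grebogi, E. Ott and J. A. Yorke, Phys. Rev. Lett. **57**, 1284 (1986).
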